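\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\title[Convergence criteria for the multi-species Tonks gas]{An elementary proof of the convergence criteria for the multi-species Tonks gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jansen's necessary and sufficient criteria for the convergence of the pressure-activity expansion in a mixture of hard rods, together with the explicit form of the expansion. One argument covers the line and the lattice, countably many species, and the boundary of the domain of convergence. It needs no inversion theorem, no enumeration of graphs or trees, and no probabilistic estimate. The results on the virial expansion are derived as well. The main tool is a linear recurrence for polynomials of Abel type.\\

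\noindent\emph{Keywords:} Hard rods, cluster expansion, virial expansion, Abel polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a gas of hard rods in one dimension, with countably many species. A rod of species $k$ has length $\ell_k\geq 0$ and activity $z_k\geq 0$; on the lattice $\ell_k=k$. For one species the model goes back to Tonks~\cite{tonks}. Jansen~\cite{jansen} found the exact domain of convergence of its cluster expansion. The expansion of the pressure $p$ in the activities converges absolutely if and only if
\begin{equation}\label{eq:continuous}
  \sum_k z_k e^{a\ell_k}\leq a \quad\text{for some } a>0
\end{equation}
on the line, and if and only if
\begin{equation}\label{eq:discrete}
  \sum_k z_k e^{ak}\leq e^a-1 \quad\text{for some } a>0
\end{equation}
on the lattice. She also computed the coefficients and showed that the virial expansion converges in the whole fluid domain. Our aim is to prove these results by simpler means.

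The proof in~\cite{jansen} extracts the coefficients from a nonlinear fixed point equation by Lagrange-Good inversion; on the line, an enumeration of weighted trees is offered as an alternative. Convergence under strict inequality is shown with Poisson variables on the line and multinomial variables on the lattice. Equality is reached through a continuity argument, which selects the smaller of two fixed points, followed by Abel's limit theorem. Jansen and Kolesnikov~\cite[Section~4.4]{jk} later recovered condition~\eqref{eq:discrete} for the correlation functions from a general theory of Kirkwood-Salsburg inequalities. For one species, several other derivations are given by Hofer-Temmel~\cite{temmel}. One can also shorten the original argument by combining one-variable Lagrange inversion with the fixed point iteration familiar from tree generating functions (see~\cite{sokal,faris} for these tools), but this still rests on an inversion theorem.

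We start instead from the explicit series and work with a linear equation. On the line, the idea is as follows. A number $a$ satisfies the inequality in~\eqref{eq:continuous} exactly when $f(x)=e^{ax}$ is a supersolution of
\begin{equation}\label{eq:linear}
  f'(x)=\sum_k z_k f(x+\ell_k),\qquad f(0)=1.
\end{equation}
Iterating~\eqref{eq:linear} produces explicit polynomials with non-negative coefficients, and their sum is $e^{Fx}$, where $F$ is the sum of the absolute values of the terms of the cluster expansion. The partial sums stay below every non-negative supersolution, so~\eqref{eq:continuous} implies $F\leq a$. Conversely, if $F$ is finite then $e^{Fx}$ solves~\eqref{eq:linear}, which gives~\eqref{eq:continuous} with $a=F$. On the lattice the derivative is replaced by a difference.

The ingredients are classical. For one species on the line the polynomials are those of Abel~\cite{abel}; a recent use of their recurrence in tree enumeration is in~\cite[Appendix~A.5]{charts}. The lattice polynomials, with their recurrence and convolution identities, are known from work of Raney~\cite{raney} and Mohanty~\cite{mohanty}, see the survey~\cite{mane}. The step from the recurrence to an exponential follows the theory of polynomials of binomial type~\cite{rko}. Comparison with a supersolution is the principle behind the Kirkwood-Salsburg approach of~\cite{bfp,jk}. What we add is the observation that these pieces together yield the whole theorem. Each takes a few lines, and all are proven below.

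The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:fixed-point} and~\ref{sec:recurrence} contain three lemmas, from which the criteria are deduced in Section~\ref{sec:convergence}. Section~\ref{sec:virial} treats the virial expansion.

\section{Model and results}\label{sec:results}

The four theorems below correspond to Theorems~2.4, 2.5, 2.11 and~2.12 in the arXiv version of~\cite{jansen}. We do not revisit the results of that paper on close packing and on the inverse function theorem.

\subsection{Continuous system}
Fix lengths $\ell_k\geq 0$ and activities $z_k\geq 0$, $k\in\N$. The partition function is
\begin{equation*}
  \Xi_L:=1+\sum_{N=1}^\infty\frac1{N!}\sum_{k_1,\ldots,k_N}z_{k_1}\cdots z_{k_N}\,V_L(k_1,\ldots,k_N),
\end{equation*}
where $V_L(k_1,\ldots,k_N)$ is the volume of the set of $(x_1,\ldots,x_N)$ for which the rods $[x_i,x_i+\ell_{k_i}]$ are disjoint subsets of $[0,L]$. Since $\Xi_{L+L'}\geq\Xi_L\Xi_{L'}\geq 1$, the pressure
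\begin{equation}\label{eq:pressure}
  p(\vect z):=\lim_{L\to\infty}\frac1L\log\Xi_L=\sup_{L>0}\frac1L\log\Xi_L
\end{equation}
exists in $[0,\infty]$. Let $\mathcal I^*$ be the set of non-zero sequences $\vect n\in\N_0^\N$ of finite support, and write $|\vect n|=\sum_k n_k$, $\vect n!=\prod_k n_k!$ and $\vect z^{\vect n}=\prod_k z_k^{n_k}$, with $0^0=1$.

\begin{theorem}\label{thm:continuous}
The series
\begin{equation}\label{eq:series-continuous}
  \sum_{\vect n\in\mathcal I^*}\frac{\vect z^{\vect n}}{\vect n!}\Bigl(-\sum_k n_k\ell_k\Bigr)^{|\vect n|-1}
\end{equation}
converges absolutely if and only if~\eqref{eq:continuous} holds. In that case its sum is $p(\vect z)$.
\end{theorem}

The proof is in Section~\ref{sec:convergence}. For the virial expansion, set
\begin{equation*}
  g(\theta):=\sum_k z_ke^{\theta\ell_k},\qquad \theta^*:=\sup\{\theta\in\R\mid g(\theta)<\infty\}.
\end{equation*}
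The \emph{fluid domain} consists of the activities for which either $\theta^*=\infty$, or $\theta^*\in\R$ and $g(\theta^*)>-\theta^*$. The densities are $\rho_k:=z_k\,\partial p/\partial z_k$, with a one-sided derivative if $z_k=0$. We abbreviate $\rho:=\sum_k\rho_k$ and $\sigma:=\sum_k\ell_k\rho_k$.

\begin{theorem}\label{thm:virial}
In the fluid domain the derivatives $\partial p/\partial z_k$ exist, and
\begin{equation*}
  \sigma=\frac{g'(-p)}{1+g'(-p)}<1,\qquad p=\frac{\rho}{1-\sigma},\qquad z_k=\frac{\rho_ke^{\ell_kp}}{1-\sigma}.
\end{equation*}
The expansion of $p$ in the densities converges absolutely throughout this domain.
\end{theorem}

\subsection{Discrete system}
Now $\ell_k=k$, a rod is a set $\{x,\ldots,x+k-1\}$, and $V_L$ counts the placements of disjoint rods in $\{0,\ldots,L-1\}$. In the definition of the fluid domain, the inequality becomes $g(\theta^*)>1-e^{\theta^*}$. The other definitions remain the same.

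\begin{theorem}\label{thm:discrete}
The series
\begin{equation}\label{eq:series-discrete}
  \sum_{\vect n\in\mathcal I^*}(-1)^{|\vect n|-1}\,\frac{\vect z^{\vect n}}{\vect n!}\,
  \frac{(\sum_k kn_k-1)!}{(\sum_k kn_k-|\vect n|)!}
\end{equation}
converges absolutely if and only if~\eqref{eq:discrete} holds. In that case its sum is $p(\vect z)$.
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{jansen} the sign is printed as $(-1)^{|\vect n|}$. The pure monomer gas, for which $p=\log(1+z_1)$, shows that this is a misprint.
\end{remark}

\begin{theorem}\label{thm:virial-discrete}
In the fluid domain the derivatives $\partial p/\partial z_k$ exist, and
\begin{equation*}
  \sigma<1,\qquad p=\log\Bigl(1+\frac{\rho}{1-\sigma}\Bigr),\qquad z_k=\frac{\rho_ke^{(k-1)p}}{1-\sigma}.
\end{equation*}
The expansion of $p$ in the densities converges absolutely throughout this domain.
\end{theorem}

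\begin{remark}
In both systems the convergence criterion forces $\theta^*>0$, so it implies that $\vect z$ is in the fluid domain. The converse fails, for instance when $\ell_k=k$ and $z_k=e^k$.
\end{remark}

\subsection{Common notation}
We treat the two systems together, with the following conventions.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
   & h & \X & \nabla f(x) & \phi(\theta)\\ \hline
  \text{continuous} & 0 & [0,\infty) & f'(x) & \theta\\
  \text{discrete} & 1 & \N_0 & f(x+1)-f(x) & e^\theta-1
\end{array}
\end{equation*}
A prime always denotes the ordinary derivative, and integrals over $\N_0$ are sums. In both cases $\ell_k\in\X$, $\ell_k\geq h$ and $\nabla e^{\theta x}=\phi(\theta)e^{\theta x}$. The criteria~\eqref{eq:continuous} and~\eqref{eq:discrete} both read
\begin{equation}\label{eq:criterion}
  g(a)\leq\phi(a)\quad\text{for some }a>0.
\end{equation}
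Let $[u]_m:=(u-h)(u-2h)\cdots(u-mh)$, with $[u]_0=1$. In a sum over $k_1,\ldots,k_N$ we write $S=\ell_{k_1}+\cdots+\ell_{k_N}$. Note that $S\geq Nh$. Define the numbers $b_N,F\in[0,\infty]$ by
\begin{equation*}
  b_N:=\frac1{N!}\sum_{k_1,\ldots,k_N}z_{k_1}\cdots z_{k_N}\,[S]_{N-1},\qquad F:=\sum_{N=1}^\infty b_N.
\end{equation*}
A multi-index with $|\vect n|=N$ corresponds to $N!/\vect n!$ tuples $(k_1,\ldots,k_N)$. Hence the series~\eqref{eq:series-continuous} or~\eqref{eq:series-discrete} converges absolutely if and only if $F<\infty$, and its sum is then $-B(-1)$, where
\begin{equation*}
  B(t):=\sum_{N=1}^\infty b_Nt^N.
\end{equation*}

\section{A fixed point equation}\label{sec:fixed-point}

The only fact we need about the partition function is the following form of the fixed point equation of~\cite{jansen}. The proof is the usual computation at constant pressure~\cite{takahashi}, compare~\cite[Sections~3 and~4]{jansen}.

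\begin{lemma}\label{lem:pressure}
If $q\in\R$ satisfies $g(-q)=-\phi(-q)$, then $p(\vect z)=q$.
\end{lemma}

\begin{proof}
A configuration of $N$ rods is described by their species, read from left to right, and by $N+1$ gaps in $\X$ with sum $L-S$. Integrating over $L$ removes the constraint on the gaps. For $\lambda>0$ we have $\int_\X e^{-\lambda r}\dd r=-1/\phi(-\lambda)$, and so
\begin{equation*}
  \int_\X e^{-\lambda L}\,\Xi_L\,\dd L=\sum_{N=0}^\infty\frac{g(-\lambda)^N}{(-\phi(-\lambda))^{N+1}}.
\end{equation*}
The function $g(-\lambda)$ is non-negative and non-increasing in $\lambda$, while $-\phi(-\lambda)$ is strictly increasing and vanishes at $0$. Thus $q\geq0$, and the geometric series converges for $\lambda>q$ and diverges for $0<\lambda<q$. By~\eqref{eq:pressure}, the integral converges for $\lambda>p$ and diverges for $\lambda<p$. As $p\geq 0$, it follows that $p=q$.
\end{proof}

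\section{A linear recurrence}\label{sec:recurrence}

In this section we assume that
\begin{equation}\label{eq:moments}
  \sum_kz_k\ell_k^m<\infty\quad\text{for all }m\in\N_0.
\end{equation}
Then $Tf(x):=\sum_kz_kf(x+\ell_k)$ maps polynomials to polynomials. Set $P_0:=1$ and
\begin{equation*}
  P_N(x):=\frac1{N!}\sum_{k_1,\ldots,k_N}z_{k_1}\cdots z_{k_N}\;x\,[x+S]_{N-1}\qquad(N\geq1).
\end{equation*}
These are polynomials with non-negative coefficients. For $N\geq1$ they satisfy $P_N(0)=0$ and $P_N'(0)=b_N$.

\begin{lemma}\label{lem:recurrence}
$\nabla P_N=TP_{N-1}$ for all $N\geq1$.
\end{lemma}

\begin{proof}
For $N=1$ both sides equal $\sum_kz_k$. For $N\geq2$,
\begin{equation*}
  \nabla\bigl(x\,[x+S]_{N-1}\bigr)=(Nx+S)\,[x+S]_{N-2}=\sum_{i=1}^N(x+\ell_{k_i})\,[x+S]_{N-2}.
\end{equation*}
The first equality is the product rule if $h=0$. If $h=1$ it follows from $(x+1)(x+S)-x(x+S-N+1)=Nx+S$. Multiply by $z_{k_1}\cdots z_{k_N}$ and sum over the species. Since $x+S=(x+\ell_{k_i})+\sum_{j\neq i}\ell_{k_j}$, each of the $N$ values of $i$ contributes $(N-1)!\sum_kz_kP_{N-1}(x+\ell_k)$.
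\end{proof}

\begin{lemma}\label{lem:exponential}
We have $\sum_{N\geq0}P_N(1)=e^F$, where $e^\infty=\infty$. If $F<\infty$, then
\begin{equation}\label{eq:exponential}
  \sum_{N=0}^\infty t^NP_N(x)=e^{xB(t)}\qquad(x\geq0,\ t=\pm1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_N:=P_N'-\sum_{m=1}^Nb_mP_{N-m}$, so that $Q_0=0$ and $Q_N(0)=0$. Differentiation commutes with $\nabla$ and $T$, so Lemma~\ref{lem:recurrence} gives $\nabla Q_N=TQ_{N-1}$. A polynomial annihilated by $\nabla$ is constant. By induction every $Q_N$ vanishes, that is, $P_N'=\sum_{m=1}^Nb_mP_{N-m}$. Applying this $j$ times and setting $x=0$, we get
\begin{equation*}
  P_N^{(j)}(0)=\sum_{m_1+\cdots+m_j=N}b_{m_1}\cdots b_{m_j},
\end{equation*}
where all $m_i\geq 1$. Multiply by $t^Nx^j/j!$ and sum over $j$ and $N$. For $t=1$ all terms are non-negative and may be summed in any order, which gives both claims. If $F<\infty$, the same sum shows absolute convergence for $t=-1$.
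\end{proof}

\section{Convergence of the activity expansion}\label{sec:convergence}

We now prove Theorems~\ref{thm:continuous} and~\ref{thm:discrete}. They are trivial for $\vect z=\vect 0$, so we assume that $z_j>0$ for some $j$.

\begin{proof}[Proof that the criterion is sufficient]
Let $a>0$ satisfy $g(a)\leq\phi(a)$. Then~\eqref{eq:moments} holds because $g(a)<\infty$. We show by induction that $E_N:=P_0+\cdots+P_N$ satisfies $E_N(x)\leq e^{ax}$ on $\X$. This is clear for $N=0$. If it holds for $N$, then by Lemma~\ref{lem:recurrence}
\begin{equation*}
  \nabla E_{N+1}(x)=TE_N(x)\leq g(a)e^{ax}\leq\phi(a)e^{ax}=\nabla e^{ax}\qquad(x\in\X).
\end{equation*}
Since $E_{N+1}(0)=1$, it holds for $N+1$. Taking $x=1$ and $N\to\infty$, we obtain $e^F\leq e^a$ from Lemma~\ref{lem:exponential}. Hence $F\leq a<\infty$.
\end{proof}

\begin{proof}[Proof that the criterion is necessary and that the sum is the pressure]
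Assume $F<\infty$. Keeping in $b_{m+1}$ only the terms with $k_2=\cdots=k_{m+1}=j$, for which $[S]_m\geq\ell_{k_1}^m$, we find
\begin{equation*}
  z_j^m\sum_kz_k\ell_k^m\leq(m+1)!\,b_{m+1}<\infty.
\end{equation*}
So~\eqref{eq:moments} holds, and Lemma~\ref{lem:recurrence} at $x=0$ reads
\begin{equation*}
  \nabla P_N(0)=\sum_kz_kP_{N-1}(\ell_k).
\end{equation*}
The left-hand side is $b_N$ if $h=0$ and $P_N(1)$ if $h=1$. Multiply by $t^N$, sum over $N\geq1$ and use~\eqref{eq:exponential}. In both cases the result is
\begin{equation}\label{eq:B}
  \phi\bigl(B(t)\bigr)=t\,g\bigl(B(t)\bigr)\qquad(t=\pm1).
\end{equation}
The sums over $N$ and $k$ may be exchanged for $t=1$ because the terms are non-negative, and for $t=-1$ because their absolute values add up to $\phi(F)<\infty$.

For $t=1$, Eq.~\eqref{eq:B} is the criterion~\eqref{eq:criterion} with $a=F\geq z_j>0$. For $t=-1$, it is the hypothesis of Lemma~\ref{lem:pressure} with $q=-B(-1)$. Therefore $p(\vect z)=-B(-1)$.
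\end{proof}

\section{Virial expansion}\label{sec:virial}

As in~\cite{jansen}, the densities are found by differentiating the fixed point equation. We include the calculation for completeness.

\begin{proof}[Proof of Theorems~\ref{thm:virial} and~\ref{thm:virial-discrete}]
The function $g+\phi$ is smooth on $(-\infty,\theta^*)$ and negative near $-\infty$. In the fluid domain it is positive near $\theta^*$. It therefore has a zero below $\theta^*$, which equals $-p$ by Lemma~\ref{lem:pressure}. Put $u:=g'(-p)\in[0,\infty)$ and $v:=\phi'(-p)=e^{-hp}$.

Fix $k$, and for $q$ near $p$ let
\begin{equation*}
  \zeta(q):=z_k-e^{\ell_kq}\bigl(g(-q)+\phi(-q)\bigr).
\end{equation*}
If $\zeta(q)\geq0$ and we replace $z_k$ by $\zeta(q)$, then the pressure becomes $q$, again by Lemma~\ref{lem:pressure}. We have $\zeta(p)=z_k$ and $\zeta'(p)=e^{\ell_kp}(u+v)>0$. So the pressure, as a function of the $k$-th activity, is locally the inverse of $\zeta$. It follows that
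\begin{equation*}
  \rho_k=\frac{z_ke^{-\ell_kp}}{u+v},\qquad \sigma=\frac{u}{u+v}<1,\qquad \frac{\rho_k}{1-\sigma}=z_ke^{(h-\ell_k)p}.
\end{equation*}
Summing the last identity over $k$ gives $\rho/(1-\sigma)=-e^{hp}\phi(-p)=\phi(p)$. These are the stated formulas.

Finally, expand $p$ in the $\rho_k$. On the line, the part of degree $m\geq1$ is $\rho\sigma^{m-1}$. On the lattice, $p=\log(1-\tau)-\log(1-\sigma)$ with $\tau:=\sum_k(k-1)\rho_k\leq\sigma$, and the part of degree $m$ is
\begin{equation*}
  \frac{\sigma^m-\tau^m}{m}=\frac\rho m\sum_{i=0}^{m-1}\sigma^i\tau^{m-1-i}.
\end{equation*}
In both cases all coefficients are non-negative, and the part of degree $m$ lies between $\rho\sigma^{m-1}/m$ and $\rho\sigma^{m-1}$. For non-negative densities with $0<\rho<\infty$, the expansion thus converges absolutely if and only if $\sigma<1$. In particular it converges in the whole fluid domain.
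\end{proof}

\end{document}
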